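# Universal trap-size scaling at the n = 1 Mott transition of the one-dimensional Bose-Hubbard model with finite on-site repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove trap-size scaling at the $n=1$ Mott transition of the one-dimensional Bose-Hubbard model in a harmonic trap, at zero and finite temperature, for every sufficiently large finite on-site repulsion $U$. The full counting statistics of the coarse-grained density converges to that of free fermions in an inverted parabola. The coupling $U$ enters only through the critical chemical potential and an effective mass, and the limit carries no modulation in the trap size. The scaling function of the density correlator has a power-law tail with a temperature-dependent exponent. It therefore differs from that of the $n=0$ transition, although Monte Carlo data had suggested that they coincide. The same proof gives finite-temperature Airy scaling at the border of a Mott plateau.

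---

Bosonic atoms in an optical lattice can be driven from a superfluid to a Mott insulator [1]. In a trap, the insulator first appears at the center of the cloud, surrounded by superfluid. The standard one-dimensional description is the Bose-Hubbard (BH) Hamiltonian [2]

$$
H=-\frac12\sum_x\big(b_x^\dagger b_{x+1}+{\rm h.c.}\big)+U\sum_x u_x+\sum_x[\mu+V(x)]\,n_x ,\tag{1}
$$

where $n_x=b_x^\dagger b_x$, $u_x=n_x(n_x-1)/2$ and $V(x)=(x/l)^p$ with $p$ even. Trap-size scaling (TSS) theory [3,4] predicts that, near a Mott transition at $\mu_c$, lengths scale as $l^\theta$ with $\theta=p/(p+2)$, while $T$ and $\mu-\mu_c$ scale as $l^{-2\theta}$.

Ceccarelli, Torrero and Vicari [5] studied finite-temperature TSS in the hard-core limit $U=\infty$. They derived the scaling functions at the $n=0$ transition and simulated the $n=1$ transition. There the data supported TSS without the periodic modulations in $l$ reported at $T=0$ [4]. The data also suggested that the connected density correlator has the same scaling function at the two transitions. Universality with respect to $U$ was stated as an expectation. It has numerical support at $T=0$, for hard-core bosons with a nearest-neighbor interaction [4] and for the dilute BH model [6].

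Much has since been learned about noninteracting fermions. Dean *et al.* [7] studied the finite-temperature Airy kernel at the edge of a cloud, and Smith *et al.* [8] obtained the kernel near a parabolic maximum of the potential, including its extension to $T>0$. That interactions become irrelevant at low density has been argued by renormalization-group, scaling and semiclassical methods [9–11]. We know of no derivation of TSS at the opening of the $n=1$ plateau for finite $U$.

There are two obstacles. At finite $U$ the Mott state is correlated, and the model does not map to free fermions. Moreover, the trap pushes the holes outward, so the critical region is in contact with $O(l)$ interacting particles and cannot be treated as a few-body problem.

Here we overcome both obstacles for all $U\ge U_0$, where $U_0$ is an absolute constant. Let $\varepsilon(k)$ be the energy, at $\mu=0$, of one hole in the homogeneous Mott state. It is constructed in Sec. I. Set

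$$
\mu_c=\varepsilon(0)=-1+O(1/U),\qquad 1/m=\varepsilon''(0)=1+O(1/U).
$$

Place the origin at the site around which the system is observed. Let a length $\xi$ tend to infinity at fixed $U$, on any finite open chains $\Lambda\supset[-\xi^{3/2},\xi^{3/2}]$. Suppose that

$$
v_x\equiv\mu+V(x)-\mu_c=\frac{w_\xi(x/\xi)}{m\xi^2},\qquad m\xi^2T\to\tau\in[0,\infty),\tag{2}
$$

where $|w_\xi(X)|+|w_\xi'(X)|\le C(1+|X|)^q$ for fixed $C,q$, and $w_\xi\to w$ locally uniformly. Suppose also that

$$
h=-\tfrac12\partial_X^2-w(X)
$$

is essentially self-adjoint on $C_c^\infty(\mathbb R)$ and, if $\tau=0$, that $0$ is not an eigenvalue. Define

$$
\mathcal K=(1+e^{h/\tau})^{-1},
$$

understood as the projector on $h<0$ when $\tau=0$.

**Main result.** For every real $\varphi\in C_c^\infty(\mathbb R)$, the observable $Q(\varphi)=\sum_x\varphi(x/\xi)(1-n_x)$ satisfies

$$
\big\langle e^{iQ(\varphi)}\big\rangle\to\det\big[1+(e^{i\varphi}-1)\mathcal K\big]\tag{3}
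$$

in the grand-canonical Gibbs state, and its first two moments converge as well. Thus, with $X=x/\xi$ and $Y=y/\xi$,

$$
1-\langle n_x\rangle\simeq\xi^{-1}\mathcal K(X,X),\qquad
\langle n_xn_y\rangle_c\simeq\xi^{-2}\big[\delta(X-Y)\mathcal K(X,X)-\mathcal K(X,Y)^2\big],\tag{4}
$$

where $\simeq$ means convergence after summation against smooth test functions.

No cutoff is imposed on the site occupations. The proof also covers $U=\infty$, where $\mu_c=-1$ and $m=1$.

Section I rewrites the model in terms of dressed holes. Section II shows that they are dilute and slow in the critical region, and Sec. III derives Eqs. (3) and (4). Sections IV and V apply the result to the $n=1$ transition and to the border of a Mott plateau. Section VI summarizes, and App. A constructs the dressing transformation.

## I. The dressed holes

We write $C_0$ for absolute constants, and $C$ for constants that are only required to be independent of $\xi$ and $\Lambda$. The letters $A,B$ denote intervals of sites. We set $u_A=\sum_{x\in A}u_x$, and likewise for other on-site quantities.

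Let $\Omega_A$ be the state with one particle on each site of $A$. Let $\Pi_A$ project on the span of $\Omega_A$ and the $|A|$ states obtained from it by emptying one site. For an operator $O$ acting on $A$, put

$$
D_A=1+u_A,\qquad |O|_A=\|D_A^{-1/2}OD_A^{-1/2}\|.
$$

Appendix A constructs a number-conserving unitary $W$ with two properties. First,

$$
W^\dagger H|_{\mu=V=0}\,W={\rm const}+U\sum_xu_x+\sum_{A\subset\Lambda}F_A.\tag{5}
$$

The $F_A$ are real, Hermitian, number conserving, translation covariant and independent of $\Lambda$. They satisfy

$$
[F_A,\Pi_A]=0,\qquad F_A\Omega_A=0,\qquad |F_A-F_A^0|_A\le C_0U^{-1}e^{-4|A|}.\tag{6}
$$

Here $F_A^0$ is nonzero only on bonds. It is the hopping term with its matrix elements between $\Pi_A$ and $1-\Pi_A$ deleted.

Second, for real numbers $\phi_x$,

$$
W^\dagger\sum_x\phi_xn_x\,W=\sum_x\phi_xn_x+\sum_{A\subset\Lambda}R_A(\phi),\qquad
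\|R_A(\phi)\|\le C_0e^{-3|A|}\,{\rm osc}_A\phi,\tag{7}
$$

where ${\rm osc}_A=\max_A-\min_A$. The operator $R_A(\phi)$ acts on $A$, conserves number, is linear in $\phi|_A$, and is translation covariant.

We introduce fermions on the full bosonic Hilbert space by

$$
c_x=\Big[\prod_{y<x}(-1)^{n_y+1}\Big]\sigma_x,\qquad
\sigma=|1\rangle\langle0|+\sum_{j\ge1}|2j\rangle\langle2j+1|.
$$

The operator $\sigma$ flips the parity of $n$ and obeys $\sigma^2=0$ and $\{\sigma,\sigma^\dagger\}=1$. Hence the $c_x$ obey the canonical anticommutation relations exactly. Any operator on $A$ that conserves number parity commutes with $c_x$ for $x\notin A$. With $\nu_x=c_x^\dagger c_x$,

$$
n_x=1-\nu_x+\zeta_x,\qquad 0\le\zeta_x\le u_x,\qquad \zeta_x^2\le3u_x.\tag{8}
$$

Let $t^A_{xy}$ be the matrix of $F_A$ between one-hole states. Define

$$
I_A=F_A-\sum_{x,y\in A}t^A_{xy}c_x^\dagger c_y,\qquad
t_{x-y}=\sum_{A\subset\mathbb Z}t^A_{xy},\qquad
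\varepsilon(k)=\sum_rt_re^{ikr}.
$$

By Eq. (6), $t_r=t_{-r}=-\frac12\delta_{|r|,1}+O(e^{-3|r|}/U)$. Therefore

$$
\varepsilon(k)-\mu_c=(1-\cos k)[1+O(1/U)]\ge\tfrac34(1-\cos k).\tag{9}
$$

The interaction $I_A$ vanishes on the range of $\Pi_A$. Its part coming from $F_A^0$ vanishes on all states with $u_A=0$. Since $D_A(1-\Pi_A)=u_A+1-\Pi_A$, Eq. (6) gives

$$
|(\psi_1,I_A\psi_2)|\le C_0e^{-3|A|}\|M_A^{1/2}\psi_1\|\,\|M_A^{1/2}\psi_2\|,\qquad
M_A=u_A+\frac{1-\Pi_A}{U}.\tag{10}
$$

Up to a constant, $H'=W^\dagger HW$ is

$$
H'=\sum_{x,y\in\Lambda}(t_{x-y}-\mu_c\delta_{xy})c_x^\dagger c_y
+\sum_x\big[Uu_x+\mu_c\zeta_x+v_x(n_x-1)\big]+\sum_{A\subset\Lambda}(I_A+\tilde R_A).\tag{11}
$$

The term $\tilde R_A$ equals $R_A(v)$ unless $A$ contains an end of $\Lambda$. In that case it also subtracts the hopping matrices $t^B$, restricted to $A$, with $B\not\subset\Lambda$ and $B\cap\Lambda=A$. This correction has norm at most $C_0e^{-3|A|}$.

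Let $\chi_x=e^{-|x|/\xi}$. The slope of $v$ is at most $C\xi^{-3}(1+|x|/\xi)^q$, and $\chi\le e^{-\sqrt\xi}$ at the ends of $\Lambda$. Hence

$$
\sum_x\chi_x^2\sum_{A\ni x}\|\tilde R_A\|\le C\xi^{-2}.\tag{12}
$$

We also need some consequences of the exclusion principle. Put

$$
g_x=(c_{x+1}-c_x)^\dagger(c_{x+1}-c_x),\qquad z_A=|A|^{-1/2}\sum_{x\in A}c_x,
$$

and let $g_A$ be the sum of $g_x$ over the bonds inside $A$. This is the second-quantized Neumann Laplacian. Its zero mode is $z_A$, and its one-particle levels are $4\sin^2(\pi j/2|A|)\ge4j^2/|A|^2$ for $0\le j<|A|$. Consequently, for every integer $j\ge1$,

$$
\nu_A\le j+\frac{|A|^2g_A}{4j^2},\qquad
\nu_A^3\le C_0(1+|A|^2g_A),\qquad
0\le\nu_A-z_A^\dagger z_A\le\frac{|A|^2g_A}{4}.\tag{13}
$$

Finally, let $E_A=g_A+Uu_A$. Let $\Gamma_A\le\Pi_A$ project on its kernel, which is spanned by $\Omega_A$ and the uniform one-hole state. The operators $c_x$ and $c_x^\dagger$ preserve the subspace $u_A=0$ and its complement. Treating these separately gives

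$$
D_A(1-\Gamma_A)\le2|A|^2E_A,\qquad M_A\le2|A|^2E_A/U.\tag{14}
$$

## II. The low density of holes in the critical region

In this section and the next, brackets refer to the Gibbs state of $H'$. We prove

$$
\mathcal E\equiv\sum_x\chi_x^2\langle g_x+Uu_x\rangle\le C\xi^{-2},\qquad
\sum_x\chi_x^2\langle\nu_x\rangle\le C.\tag{15}
$$

The tool is the energy-entropy balance inequality [12]. For any operator $a$ and real $s$,

$$
\langle a^\dagger[H',a]\rangle\ge(T-s)\langle a^\dagger a\rangle-Te^{-s/T}\langle aa^\dagger\rangle.\tag{16}
$$

To obtain it, expand in energy eigenstates and apply $\Delta\ge T-s-Te^{-(\Delta+s)/T}$ to each energy transfer $\Delta$. At $T=0$ it is replaced by $\langle a^\dagger[H',a]\rangle\ge0$.

We apply Eq. (16) to two families of operators:

- $a_k=\sum_x\chi_xe^{-ikx}c_x$, with $s=(1-\cos k)/4$, integrated with $dk/2\pi$;
- $a_{x,n}=\chi_x|1\rangle\langle n|_x$, with $s=Un(n-1)/8$, summed over $x$ and $n\ge2$.

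Write $\mathcal E_{\rm kin}=\int\frac{dk}{2\pi}(1-\cos k)\langle a_k^\dagger a_k\rangle$. We have $\|a_k\|^2\le C\xi$, $\int dk\,e^{-(1-\cos k)/4T}\le C\sqrt T$ and $T\le C\xi^{-2}$. The sum of the right-hand sides is therefore at least

$$
-\tfrac14\mathcal E_{\rm kin}-\tfrac14U\sum_x\chi_x^2\langle u_x\rangle-C\xi^{-2}.\tag{17}
$$

On the left, the first family gives $\sum_x\chi_x^2\langle c_x^\dagger[H',c_x]\rangle$. We bound from above the real part of the contribution of each term of Eq. (11).

*Hopping.* For the first family, use $\chi_x^2+\chi_y^2=2\chi_x\chi_y+(\chi_x-\chi_y)^2$ and Eq. (9). The contribution is at most

$$
-\tfrac34\mathcal E_{\rm kin}+C_0\xi^{-2}\sum_x\chi_x^2\langle\nu_x\rangle.
$$

For the second family, $c_y^\dagger c_{y'}$ commutes with the projector on $n_x\ge2$. It also commutes with $a_{x,n}$ unless $x$ lies between $y$ and $y'$, endpoints included. The contribution is at most $C_0\sum_x\chi_x^2\langle u_x\rangle\le C_0\mathcal E/U$.

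*On-site terms.* Filling a hole changes the on-site energy by $v_x$. Lowering an odd occupation $n\ge3$ changes it by $-U(n-1)-2\mu_c-v_x\le|v_x|$. The first family thus contributes at most $\sum_x\chi_x^2|v_x|\langle\nu_x\rangle$.

For the second family, use $|v|(n-1)\le Uu/8+4v^2/U$ for $n\ge2$. Its contribution is at most $-\frac34U\sum_x\chi_x^2\langle u_x\rangle+C\xi^{-3}$.

*Interactions.* Write $a^\dagger[I_A,a]=a^\dagger I_Aa-a^\dagger aI_A$. The operator $M_A$ is diagonal in the occupation basis, and neither $c_x$ nor $|1\rangle\langle n|_x$ increases its value. By Eq. (10), each pair $x\in A$ contributes at most $C_0\chi_x^2e^{-3|A|}\langle M_A\rangle$, after summing over $n$. By Eq. (14), the total is at most $C_0\mathcal E/U$.

*Remainders.* The $\tilde R_A$ contribute at most $C\xi^{-2}$, by Eq. (12).

Next we use

$$
\mathcal E_{\rm kin}\ge\tfrac14\sum_x\chi_x^2\langle g_x\rangle-C_0\xi^{-2}\sum_x\chi_x^2\langle\nu_x\rangle.
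$$

Comparing the upper bounds with Eq. (17) gives

$$
\Big(\frac18-\frac{C_0}{U}\Big)\mathcal E\le C\mathcal N+C\xi^{-2},\qquad
\mathcal N\equiv\sum_x\chi_x^2(\xi^{-2}+|v_x|)\langle\nu_x\rangle.\tag{18}
$$

We take $U_0$ large enough that $C_0/U\le1/16$.

To close the estimate, divide $\Lambda$ into consecutive blocks $B_i$ of between $\xi$ and $3\xi$ sites, with $0\in B_0$. On $B_i$ the weight $\chi^2$ is constant up to a bounded factor and is at most $Ce^{-|i|}$. Apply the first inequality of Eq. (13) with $j=\lceil K(1+|i|)^{q/2}\rceil$ and $K\ge1$. This gives

$$
\mathcal N\le CK\xi^{-2}+CK^{-2}\mathcal E.
$$

For a large fixed $K$, this inequality and Eq. (18) imply Eq. (15). No information about the surrounding superfluid has been used.

## III. The TSS limit

For $f\in C_c^\infty(\mathbb R)$, let $c^\dagger(f)=\xi^{-1/2}\sum_xf(x/\xi)c_x^\dagger$. Let $P$ be a polynomial in these operators and their adjoints. Since $\|c(f)\|\to\|f\|_2$, a diagonal argument extracts from any sequence $\xi\to\infty$ a subsequence along which every $\langle P\rangle$ converges. The limits define a state $\omega$ on the fermion algebra over $L^2(\mathbb R)$.

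We identify $\omega$ by passing to the limit in Eq. (16), a strategy used for mean-field models in Ref. [13]. Define a derivation by $\delta c^\dagger(f)=c^\dagger(hf)$ and $\delta c(f)=-c(hf)$. We claim that

$$
m\xi^2\langle P^\dagger[H',P]\rangle\to\omega(P^\dagger\delta P).\tag{19}
$$

The hopping term of Eq. (11), together with $-\sum_xv_x\nu_x$, gives the right-hand side by Taylor expansion of $f$. Equation (12) gives $\sum_A\|[\tilde R_A,P]\|=O(\xi^{-5/2})$.

It remains to treat $O_A=I_A$ and the single-site terms $O_{\{x\}}=Uu_x+(\mu_c+v_x)\zeta_x$. Only intervals meeting the supports of the functions in $P$ contribute. For these, with $\Theta=D_A^{1/2}(1-\Pi_A)$,

$$
|(\psi_1,O_A\psi_2)|\le Ce^{-3|A|}\|\Theta\psi_1\|\,\|\Theta\psi_2\|.\tag{20}
$$

Fix $A$ and split each factor of $P$ into three parts. The *outer* part collects the sites outside $A$. The *constant* part collects the sites in $A$, with $f$ frozen at its value at the left end. The rest is the *gradient* part. Since $\|D_A^{1/2}c_xD_A^{-1/2}\|\le2$, and likewise for $c_x^\dagger$, the last two parts satisfy respectively

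$$
\|D_A^{1/2}aD_A^{-1/2}\|\le C|A|\xi^{-1/2}
\quad\text{and}\quad
\|D_A^{1/2}aD_A^{-1/2}\|\le C|A|^2\xi^{-3/2}.
$$

Let $\psi$ be a purification of the Gibbs state, and set

$$
\eta_A^2=\langle E_A\rangle+\xi^{-2}\langle\nu_A\rangle+\xi^{-3}.
$$

Any product $Z$ of such parts with at least one non-outer factor obeys

$$
\|\Theta Z\psi\|\le C|A|^C\xi^{-1/2}\eta_A.\tag{21}
$$

To see this, anticommute the outer factors to the left, where they commute with $\Theta$ and are bounded. Three cases remain.

1. All remaining factors are constant parts. They preserve the range of $\Gamma_A$, which $\Theta$ annihilates. We may replace $\psi$ by $(1-\Gamma_A)\psi$ and use Eq. (14).
2. A single gradient part remains. It maps $\Omega_A$ into the range of $\Pi_A$, so the component of $\psi$ along $\Omega_A$ drops out. The norm is at most $C|A|^2\xi^{-3/2}\langle2u_A+\nu_A\rangle^{1/2}$.
3. A gradient part and at least one other factor remain. The norm is at most $C|A|^C\xi^{-2}\langle D_A\rangle^{1/2}$.

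Each case gives Eq. (21).

Now write $P=P_0+P_1$, where $P_0$ contains only outer parts. Since $P_0$ commutes with $O_A$,

$$
\langle P^\dagger[O_A,P]\rangle=(P\psi,O_AP_1\psi)-(P_1^\dagger P\psi,O_A\psi).
$$

Equation (21) applies to $P_1$ and to $P_1^\dagger P$. Also, $\|\Theta\psi\|$ and $\|\Theta P\psi\|$ are at most $C|A|^C\eta_A$. By Eqs. (20) and (15), the sum over the contributing intervals is bounded by

$$
C\xi^{-1/2}\sum_Ae^{-3|A|}|A|^C\eta_A^2=O(\xi^{-5/2}).
$$

This proves Eq. (19).

Thus $\omega$ satisfies Eq. (16) with $[H',\cdot]$ replaced by $\delta$ and $T$ by $\tau$. Consider the free evolution $c^\dagger(f)\mapsto c^\dagger(e^{ith}f)$. Polynomials with $f$ in the domain of $h$ are dense and invariant, so they form a core for its generator. By essential self-adjointness, so do those with $f\in C_c^\infty$. The inequality therefore extends to the whole domain of the generator.

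For $\tau>0$, optimizing over $s$ gives

$$
\omega(P^\dagger\delta P)\ge\tau\,\omega(P^\dagger P)\ln\frac{\omega(P^\dagger P)}{\omega(PP^\dagger)}.\tag{22}
$$

For $\tau=0$ we get $\omega(P^\dagger\delta P)\ge0$, which is the definition of a ground state.

We now use two standard results from Ref. [12].

- A state satisfying Eq. (22) on the domain of the generator is a Kubo-Martin-Schwinger (KMS) state at temperature $\tau$. This is the Roepstorff-Araki-Sewell theorem (Theorem 5.3.15).
- A free fermion evolution has exactly one KMS state at each $\tau>0$, and exactly one ground state if $0$ is not an eigenvalue of $h$. This state obeys Wick's theorem, with $\omega(c^\dagger(f)c(g))=(g,\mathcal Kf)$ and no anomalous averages (Examples 5.3.2 and 5.3.20).

These results determine $\omega$, so the limit does not depend on the subsequence.

We turn to the density. Let $\nu(\varphi)=\sum_x\varphi(x/\xi)\nu_x$. Divide an interval containing the support of $\varphi$ into cells of length $b$. Let $B_j$ be the corresponding lattice blocks, and $\varphi_j$ the value of $\varphi$ at the center of cell $j$.

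Replace $\nu(\varphi)$ first by $\sum_j\varphi_j\nu_{B_j}$, and then by $\sum_j\varphi_jz_{B_j}^\dagger z_{B_j}$. Each replacement involves commuting operators. By Eqs. (13) and (15), the characteristic function changes by $O(b)$ and $O(b^2)$ respectively.

Approximating the indicators of the cells by smooth functions and using Wick's theorem, we obtain

$$
\Big\langle\exp\Big(i\sum_j\varphi_jz_{B_j}^\dagger z_{B_j}\Big)\Big\rangle
\to\det\big[1+(e^{i\varphi_b}-1)\,\pi_b\mathcal K\pi_b\big].
$$

Here $\varphi_b$ is the step approximation of $\varphi$, and $\pi_b$ projects on step functions on the cells.

Equation (15) bounds ${\rm Tr}\,\pi_b\mathcal K\pi_b$ uniformly in $b$. Hence $\mathcal K$ restricted to the interval is trace class, and $\pi_b\mathcal K\pi_b$ converges to it in trace norm under repeated halving of the cells. This proves Eq. (3) with $\nu(\varphi)$ in place of $Q(\varphi)$.

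The limit describes the determinantal point process with kernel $\mathcal K$ [14]. Equations (13) and (15) bound $\langle|\nu(\varphi)|^3\rangle$, so the first two moments also converge.

It remains to undo the dressing. By Eqs. (7) and (8),

$$
W^\dagger Q(\varphi)W=\nu(\varphi)-\zeta(\varphi)-R,
$$

where $\zeta(\varphi)=\sum_x\varphi(x/\xi)\zeta_x$ and $R=\sum_{A\subset\Lambda}R_A(\varphi(\cdot/\xi))$. The Cauchy-Schwarz inequality and Eqs. (8) and (15) give $\langle\zeta(\varphi)^2\rangle\le C/\xi$.

The terms of $R$ vanish unless $A$ meets the support of $\varphi(\cdot/\xi)$, and they obey $\|R_A\|\le C|A|e^{-3|A|}/\xi$. In the product state $\Omega_\Lambda$, the variance of $R$ is therefore $O(1/\xi)$.

Its mean in that state is exponentially small. Indeed, extending the sum to all $A\subset\mathbb Z$ costs an exponentially small error. By translation covariance, the coefficient of each $\varphi(x/\xi)$ is then the expectation of $\sum_kR_{[1,k]}(1)$, which vanishes by Eq. (7).

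On $A\cup B$, the Gibbs state is within trace-norm distance $2\langle\nu_{A\cup B}+u_{A\cup B}\rangle^{1/2}$ of the product state. Using Cauchy-Schwarz and Eq. (15) again,

$$
\langle R^2\rangle\le C/\xi+C\sum_A\|R_A\|\,\langle\nu_A+u_A\rangle^{1/2}\le C\xi^{-1/2}.
$$

The first two moments of $Q(\varphi)$ thus have the same limits as those of $\nu(\varphi)$, which gives Eq. (4).

The bounds on $\zeta(\varphi)$ and $R$ used only occupation probabilities, so they also hold in the states $e^{is\nu(\varphi)}\psi$. Duhamel's formula then yields

$$
\big|\langle e^{iW^\dagger QW}\rangle-\langle e^{i\nu(\varphi)}\rangle\big|
\le\int_0^1ds\,\big\|[\zeta(\varphi)+R]\,e^{is\nu(\varphi)}\psi\big\|\to0.
$$

This completes the proof of Eq. (3).

## IV. TSS at the opening of the n = 1 plateau

At the center of a harmonic trap, take

$$
\xi=m^{-1/4}l^{1/2},\qquad \tau=\sqrt m\,lT,\qquad \mu_r=\sqrt m\,l(\mu-\mu_c),
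$$

with $\tau$ and $\mu_r$ fixed. Then Eq. (2) holds with

$$
h=-\tfrac12\partial_X^2-X^2-\mu_r.\tag{23}
$$

This operator is essentially self-adjoint [15]. It has no eigenvalues, since it is unitarily equivalent to a shifted generator of dilations.

Equations (3) and (4) therefore establish TSS with $\theta=1/2$, and the scaling functions are independent of $U$. They are given by the inverted-parabola kernel found for free fermions in Ref. [8]. For comparison with data, second-order strong-coupling theory [16] gives $\varepsilon(k)=-\cos k+(2-\cos2k)/U+\dots$, so that $\mu_c\approx-1+1/U$ and $1/m\approx1+4/U$.

The limit is the same along every sequence $l\to\infty$. The leading coarse-grained behavior thus carries no periodic modulation, as Ref. [5] inferred for hard-core bosons at $\tau>0$. For the harmonic trap this remains true at $\tau=0$, although the proof gives no rate at which modulations disappear.

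We can now compare the two Mott transitions. For $\tau>0$,

$$
\mathcal K=\frac12-\tau\int_0^\infty dt\,\frac{\sin ht}{\sinh\pi\tau t}.
$$

Insert the Mehler propagator of Eq. (23). An integration by parts near $t=0$ shows that the integral converges locally uniformly for $X\ne Y$, so the kernel is continuous there. At $\mu_r=0$, with $\lambda=X^2/\sqrt2$,

$$
e^{-ith}(0,X)=\Big(\frac{\sqrt2}{2\pi i\sinh\sqrt2t}\Big)^{1/2}e^{i\lambda\coth\sqrt2t}.
$$

Set $\alpha=\pi\tau/(2\sqrt2)$ and substitute $s=\coth\sqrt2t-1$. For $X\neq0$ this gives

$$
\mathcal K(0,X)=\frac{\tau}{2^{1/4}\sqrt{2\pi}}\,{\rm Im}\int_0^\infty
\frac{e^{i\lambda(1+s)-i\pi/4}\,ds}{[s(s+2)]^{3/4}\sinh[\alpha\ln(1+2/s)]}.
$$

The reciprocal of the denominator is analytic in the first quadrant, where $|1+2/s|>1$. It is $O(|s|^{-1/2})$ at infinity and behaves as $2^{1/4-\alpha}s^{\alpha-3/4}$ at zero. Jordan's lemma lets us rotate the contour to the positive imaginary axis. As $|X|\to\infty$, the endpoint $s=0$ then gives

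$$
\mathcal K(0,X)=\frac{\tau\,\Gamma(\alpha+\frac14)}{2^\alpha\sqrt{2\pi}}\,\lambda^{-\alpha-1/4}
\Big[\sin\Big(\lambda+\frac{\pi\alpha}{2}-\frac\pi8\Big)+o(1)\Big].\tag{24}
$$

The scaling function $-\mathcal K(0,X)^2$ of the density correlator therefore oscillates under the envelope

$$
|X|^{-1-\sqrt2\,\pi\tau}.\tag{25}
$$

At the $n=0$ transition the kernel is $\mathcal K_0=(1+e^{h_0/\tau})^{-1}$, with $h_0=-\frac12\partial_X^2+X^2$ [5]. Since $\mathcal K_0\le e^{-h_0/\tau}$, the quantity $\mathcal K_0(0,X)^2\le\mathcal K_0(0,0)\mathcal K_0(X,X)$ has a Gaussian bound.

The two scaling functions are thus different for every $\tau>0$, including in the hard-core limit. At the values $\tau=2$ and $8$ used in Ref. [5], the decay exponents in Eq. (25) are about $9.9$ and $36.5$. Such steep tails would be hard to distinguish from Gaussian ones in Monte Carlo data.

## V. TSS around the border of the Mott plateau

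Fix any $\mu<\mu_c$ and any even $p$. The $n=1$ plateau ends at $x_c=l(\mu_c-\mu)^{1/p}$. Move the origin to the nearest site and take

$$
\xi=[mV'(x_c)]^{-1/3}\propto l^{1/3},\qquad \tau=m\xi^2T.
$$

Then $w_\xi$ is a polynomial whose coefficients converge to those of $w(X)=X$. The operator $-\frac12\partial_X^2-X$ is essentially self-adjoint [15] and has no eigenvalues. Hence Eqs. (3) and (4) hold with

$$
\mathcal K(X,Y)=2^{2/3}\int_{-\infty}^{\infty}dE\,
\frac{{\rm Ai}[-2^{1/3}(X+E)]\,{\rm Ai}[-2^{1/3}(Y+E)]}{1+e^{E/\tau}}.\tag{26}
$$

This is the finite-temperature Airy kernel [7]. Reference [5] observed $l^{1/3}$ scaling at the outer edge of a hard-core cloud. Equation (26) proves this scaling, and gives its scaling functions, at the border of a correlated Mott plateau. This agrees with the arguments of Refs. [10,11].

## VI. Conclusions

For $U\ge U_0$ we have proved finite-temperature TSS at the $n=1$ Mott transition in a harmonic trap, together with its universality in $U$ and the absence of modulations in the limit. The limit determines the full statistics of the coarse-grained density. Its correlator differs from that of the $n=0$ transition, because the trap confines particles but expels holes.

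The result has three limitations. We have not optimized $U_0$, and the proof does not reach the tip of the Mott lobe. Convergence is proved for densities averaged on the scale $\xi$, not site by site. Finally, the center of a trap with $p>2$ is not covered, because $-\frac12\partial_X^2-X^p$ is not essentially self-adjoint.

## Appendix A: The dressing transformation

We adapt the local block-diagonalization method of Refs. [17,18], arranged as an iteration with shrinking decay rates in the spirit of Ref. [19]. Those works decouple the ground state, whereas we must also decouple the one-hole band. One-particle bands of weakly coupled lattice systems were constructed by other means in Ref. [20]. On a finite chain, all identities below are matrix identities in each sector of fixed particle number.

For a family $\Phi=(\Phi_A)$ of number-conserving operators, put

$$
\|\Phi\|_\kappa=\sum_ke^{\kappa k}\sup_{|A|=k}|\Phi_A|_A.
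$$

A Hermitian $\Phi_A$ is the sum of three parts:

- the constant $(\Omega_A,\Phi_A\Omega_A)$;
- the off-diagonal part $\Phi_A^{\rm o}=(1-\Pi_A)\Phi_A\Pi_A+{\rm h.c.}$;
- a diagonal part $\Phi_A^{\rm d}$, which commutes with $\Pi_A$ and annihilates $\Omega_A$.

They satisfy $|\Phi^{\rm o}_A|_A\le|\Phi_A|_A$ and $|\Phi^{\rm d}_A|_A\le2|\Phi_A|_A$. A diagonal term on $B$ is also diagonal on every $A\supset B$.

Let $H_0=U\sum_xu_x$, and consider $H_0+\sum_A(F_A+N_A)$ with $F$ diagonal and $N$ off-diagonal. Initially $F$ and $N$ are the two parts of the hopping term. That term has $|\cdot|_A\le1$, because $n\le1+u$. Write

$$
e=\|N\|_\kappa,\qquad f=\sum_kk\exp(\kappa k)\sup_{|A|=k}|F_A|_A.
$$

*The generator.* Put $G_A=Uu_A+\sum_{B\subset A}F_B$. We seek a number-conserving $Y_A=(1-\Pi_A)Y_A\Pi_A$ with

$$
G_AY_A-Y_AG_A=(1-\Pi_A)N_A\Pi_A.\tag{A1}
$$

Only the sectors with $|A|$ or $|A|-1$ particles are involved. In these sectors there are at most $D_A$ empty sites. Since $F_B\Omega_B=0$,

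$$
\pm F_B\le|F_B|_B\sum_{x\in B}(2u_x+\delta_{n_x,0}).
$$

It follows that $\pm\sum_{B\subset A}F_B\le3fD_A$ in these sectors. On their intersection with the range of $1-\Pi_A$, we also have $u_A\ge D_A/2$.

Multiply Eq. (A1) by $D_A^{-1/2}$ and solve for $D_A^{1/2}Y_A$ by a Neumann series. For $U\ge24f$ there is a unique solution, and

$$
\|D_A^{1/2}Y_A\|\le\frac{|N_A|_A}{U/2-6f}\le\frac{4|N_A|_A}{U}.
$$

Then $S_A=Y_A-Y_A^\dagger$ satisfies $[S_A,G_A]=-N_A$.

For $B\supset A$ we have $D_B\le D_A(1+u_{B\setminus A})$, with equality on the range of $\Pi_A$. Therefore

$$
\|S_A\|,\ \ \|D_B^{\pm1/2}S_AD_B^{\mp1/2}\|\le8|N_A|_A/U.\tag{A2}
$$

Set $a=8e/U$ and $S=\sum_AS_A$.

*Commutators.* Assign $[S_A,\Phi_B]$ to the interval $A\cup B$. Intervals of lengths $j$ and $k$ overlap in $j+k-1$ relative positions. Equation (A2) thus gives

$$
\|[S,\Phi]\|_{\kappa-\gamma}\le2a\,\|\Phi\|_\kappa\,\sup_{s>0}s\exp(-\gamma s).
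$$

The same holds with $\kappa$ replaced by any smaller value. Applying this $j$ times, with $\gamma/j$ in place of $\gamma$, yields

$$
\frac1{j!}\|{\rm ad}_S^j\Phi\|_{\kappa-\gamma}\le(2a/\gamma)^j\|\Phi\|_\kappa.\tag{A3}
$$

We have $[S,H_0+F]=-N+\Delta$, where $\Delta$ collects the commutators $[S_A,F_B]$ with $B$ overlapping $A$ but not contained in it. Such a $B$ contains one of the two bonds leaving $A$, so there are at most $2k$ of them with length $k$. Hence $\|\Delta\|_\kappa\le4af$.

After conjugation by $\exp S$, the Hamiltonian becomes $H_0+F+Z$, with

$$
Z=\Delta+\sum_{j\ge1}\Big[\frac{{\rm ad}_S^j(\Delta-N)}{(j+1)!}+\frac{{\rm ad}_S^jN}{j!}\Big].
$$

If $a\le\gamma/4$, Eq. (A3) gives

$$
\|Z\|_{\kappa-\gamma}\le\frac{C_0\,e}{U}\Big(f+\frac e\gamma\Big).\tag{A4}
$$

*Iteration.* Drop the constants and replace $(F,N)$ by $(F+Z^{\rm d},Z^{\rm o})$. At step $r=0,1,\dots$, use $\gamma_r=2^{-r}$ and $\kappa_r=4+4\gamma_r$, so that $\kappa_{r+1}=\kappa_r-2\gamma_r$. Then

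$$
e_{r+1}\le\|Z_r\|_{\kappa_r-\gamma_r},\qquad
f_{r+1}\le f_r+\frac{2}{\gamma_r}\|Z_r\|_{\kappa_r-\gamma_r}.
$$

The initial values $e_0$ and $f_0$ are absolute constants. Let $C_1=C_0(2f_0+e_0)$, with $C_0$ from Eq. (A4). For sufficiently large $U$, induction gives

$$
e_r\le e_0(C_1/U)^r,\qquad f_r\le2f_0,\qquad a_r\le\gamma_r/4.
$$

The off-diagonal terms tend to zero, and the total change of $F$ has $\|\cdot\|_4$ norm $O(1/U)$. The product $W^\dagger=\cdots\exp(S_1)\exp(S_0)$ converges on every finite chain.

Each term on $A$ is built only from terms on subintervals of $A$, by real and translation-covariant operations. It is therefore independent of $\Lambda$. This proves Eqs. (5) and (6).

*The density.* Let $n(\phi)=\sum_x\phi_xn_x$, and suppose first that ${\rm osc}_{\mathbb Z}\phi\le1$. The operator $S_B$ conserves number and acts only in sectors with at most $|B|$ particles. Hence $\|[S_B,n(\phi)]\|\le2|B|\,\|S_B\|$.

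After $r$ steps, $n(\phi)$ has become $n(\phi)+\Phi_r$, where $\Phi_0=0$ and

$$
\Phi_{r+1}=\exp({\rm ad}_{S_r})\Phi_r+\sum_{j\ge1}\frac{{\rm ad}_{S_r}^{j-1}[S_r,n(\phi)]}{j!}.
$$

By Eq. (A2), Eq. (A3) also holds with ordinary operator norms in place of $|\cdot|_A$. In those norms,

$$
\|\Phi_{r+1}\|_{\kappa_{r+1}-1}\le(1+4a_r/\gamma_r)\|\Phi_r\|_{\kappa_r-1}+4a_r.
$$

Since $\sum_ra_r/\gamma_r<\infty$, the sequence is bounded, and by Eq. (A3) its increments are summable in $\|\cdot\|_3$. Its limit satisfies $\|R_A(\phi)\|\le C_0\exp(-3|A|)$.

Finally, $R_A(\phi)$ is linear in $\phi$, depends only on $\phi|_A$, and vanishes for constant $\phi$. Extend $\phi|_A$ to $\mathbb Z$ without increasing its oscillation, and rescale. This proves Eq. (7).
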